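# Unique Solutions of Higher-Order Recursion Schemes modulo β-Conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Milius and Velebil proved that every guarded higher-order recursion scheme has a unique solution in the initial iterative monoid of λ-terms. Their terms are taken up to α-conversion only, so arguments are never passed. We treat simply typed schemes of all orders modulo βη-conversion; these contain their schemes as a special case. Böhm trees are proved to form the initial completely iterative λ-monoid. The trees defined by finite schemes form the initial iterative λ-monoid among those in which no flat system has two solutions, and this restriction cannot be dropped. We then replace guardedness by a condition, well-foundedness, which is necessary and sufficient for a scheme to have a unique solution. For finite schemes this condition is decidable.

## 1. Introduction

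This paper asks when a system of recursive definitions of higher type determines the objects it defines. The starting point is the theorem of J. Adámek, S. Milius and J. Velebil [1] that every guarded higher-order recursion scheme has a unique uninterpreted solution, lying in the initial iterative monoid of rational λ-terms. We extend the solution theorem to schemes of every order with β-conversion, identify the initial monoids in that setting, and replace guardedness by the weakest possible hypothesis.

A scheme is a system of equations $p=e_p$ whose right-hand sides are λ-terms built from given symbols, the terminals, and the unknowns $p$, the nonterminals. In [1] application is a constructor like any other, and redexes are left standing. The solution is therefore the unfolded program text. In the schemes of W. Damm [7], by contrast, nonterminals receive arguments, possibly functions, and the tree of a scheme is obtained by passing them. This is a Böhm tree. It need not be rational, and it has a leaf $\bot$ wherever the computation gives no output.

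Once β-conversion is admitted, application and abstraction no longer serve as guards: with $I=\lambda x.x$, the equation $p=Ip$ is solved by everything. Nor is uniqueness settled by inspecting the first symbol of each right-hand side.

**Example 1.1.** Let $f$ have type $o\to o$. In the scheme
$$Y f=f\,(Yf),\qquad q=Y I$$
the equation for $q$ is unguarded, and its computation gives no output. Nevertheless the scheme has exactly one solution in Böhm trees. The equation
$$F f=f\,(F I)$$
starts in the same way as that for $Y$, but it is solved by $\lambda f.f\,t$ for every closed tree $t$.

Our models, called λ-monoids, are the typed version of the monoids of [1], subject to β and η. They are completely iterative if flat systems of equations have unique solutions. We prove the following.

1. Böhm trees form the initial completely iterative λ-monoid, and there is a finitary counterpart for the trees defined by finite schemes (Theorem 4.7). No order and no constant $\bot$ are assumed in the models. That all divergent computations have the same value is a consequence of unique solvability.
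2. A scheme has a unique solution in Böhm trees iff it has a unique solution in every completely iterative λ-monoid, iff it is *well-founded* (Theorem 5.7). Informally, each leaf $\bot$ of the least solution may be caused by another such leaf, and the condition forbids an infinite chain of causes.
3. Well-foundedness of finite schemes is decidable. When it fails, a second solution is definable by a finite scheme (Theorem 6.4).

The solution theorem of [1] is a special case of the second result (Corollary 5.8). The typed setting, and the relation between interpreted and uninterpreted solutions, were left to future work in [1]. The latter is covered by Theorem 6.1.

**Related Work.** At first order, infinite trees form the free completely iterative theory [9], and schemes in Greibach form have unique solutions [6]. S. Milius and L. Moss [13] solve guarded first-order schemes in all completely iterative algebras, and [14] gives a universal property of algebraic trees. With binders, rational terms were studied in nominal sets in [15], and substitution for infinite typed terms in [12]. The solution and initiality results of these papers do not involve β-conversion.

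Several of our tools are known. The construction of Böhm trees by completion and Theorem 6.1 are classical in substance, cf. [7]. Making a computation productive by inserting a clock symbol goes back at least to [2], see also [10]. Lemma 6.3 is a variant of the reflection constructions of [4, 16]. The closest relative of our criterion is due to A. Durier, D. Hirschkoff and D. Sangiorgi [8], who build on work of Roscoe. They show that a guarded system of process equations has a unique solution if all its divergences are "innocuous", that is, arise in a finite unfolding. The sufficiency half of Theorem 5.7 follows the same intuition. We know of no earlier form of the initiality theorem for Böhm trees, or of an exact criterion for uniqueness at higher orders.

## 2. Models as Monoids

**Notation 2.1.** Types are generated by $\to$ from one ground type $o$. A signature $\Sigma$ of typed constants, the *terminals*, is fixed; their orders are arbitrary. A *context* is a finite set of typed variables.

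Terms are simply typed λ-terms with constants, taken modulo βη. Every term has a unique long normal form, see [3]. For a ground term this is $h\,N_1\cdots N_k$, where the *head* $h$ is a variable or a constant.

**Definition 2.2.** A *λ-monoid* $A$ consists of sets $A_\tau(\Gamma)$, for all types $\tau$ and contexts $\Gamma$, together with

1. variables and simultaneous substitution, satisfying the unit and associative laws, and
2. application, abstraction and an element for each terminal, all commuting with substitution,

such that the laws β and η hold. Homomorphisms preserve all this structure.

Without β and η this is the typed version of the $H_{\lambda,\Sigma}$-monoids of [11] and [1, Definition 3.6].

**Remark 2.3.** Let $X$ be a set of further typed constants. A *valuation* $a$ assigns to each $p\in X$ a closed element $a_p$ of $A$ of the same type. Every term $M$ over $\Sigma+X$ in context $\Gamma$ then has a value $M[a]\in A_\tau(\Gamma)$, and evaluation commutes with substitution. We also use valuations with one fresh free variable $z$.

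By β and η, abstraction is a bijection $A_\tau(\Gamma,x{:}\sigma)\cong A_{\sigma\to\tau}(\Gamma)$. Under these bijections all operations are given by closed terms. Hence a homomorphism is the same as a type-preserving map $\varphi$ on closed elements with $\varphi(M[a])=M[\varphi a]$ for all closed $M$ and all valuations $a$.

**Definition 2.4.** A *recursion scheme* $e$ consists of a set $X$ of typed *nonterminals* and, for each $p\in X$, a closed term $e_p$ over $\Sigma+X$ of the type of $p$. It is *finite* if $X$ is. A *solution* in $A$ is a fixed point of the map on valuations
$$\Phi(a)_p=e_p[a].$$

We also write equations in the form $p\,\vec y=M$. Closedness is no restriction, since free variables can be made into additional arguments.

**Definition 2.5.** A *flat system* in $A$ has a set of typed unknowns and one equation for each unknown $x$. This is either $x=a$, with $a$ a closed element of $A$, or a ground equation
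$$x\,\vec y=h\,(\lambda\vec w_1.\,x_1\vec v_1)\cdots(\lambda\vec w_k.\,x_k\vec v_k).\tag{2.1}$$
Here $h$ is a terminal or one of the variables $\vec y$, the $x_i$ are unknowns, and $\vec v_i$ is a list of variables from $\vec y,\vec w_i$. The λ-monoid $A$ is called

1. *completely iterative* if every flat system has exactly one solution,
2. *iterative* if every finite flat system has exactly one solution, and
3. *separated* if no flat system has two solutions.

Flat systems are the flat equation morphisms of [1, Definition 2.8] on free presheaves, with "apply a head to a full list of arguments" as the constructor. By η, an argument in (2.1) may also be a partial application $x_i\vec v_i$. Every completely iterative λ-monoid is iterative and separated.

**Lemma 2.6.** *In an iterative λ-monoid there is, for every type $\tau$, a unique closed element $Y_\tau$ with $Y_\tau f=f(Y_\tau f)$. Every finite scheme has a solution.*

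*Proof.* The equation for $Y_\tau$ is equivalent to the flat system
$$x\,f\,\vec y=f\,(x\,f)\,(j_1y_1)\cdots(j_ky_k),\qquad j_i=\lambda y.y .$$
A finite scheme is solved by eliminating its nonterminals in turn. Substitute $Y(\lambda p_n.e_{p_n})$ for $p_n$ in the other equations, solve these, and substitute back. ∎

We put
$$\bot_A=Y_o\,I .$$
Homomorphisms between iterative λ-monoids preserve $Y_\tau$, by its uniqueness, and hence they preserve $\bot_A$.

## 3. Trees as Monoids

**Definition 3.1.** *Böhm trees* are defined coinductively. A tree of type $\tau_1\to\dots\to\tau_m\to o$ in context $\Gamma$ is
$$\lambda y_1\dots y_m.\bot\qquad\text{or}\qquad\lambda y_1\dots y_m.\,h\,t_1\cdots t_k .$$
Here $h$ is a terminal or a variable from $\Gamma,\vec y$, and the $t_i$ are trees in context $\Gamma,\vec y$ forming a full list of arguments for $h$.

Trees are taken up to α-conversion. We write $t\le t'$ if $t'$ arises from $t$ by replacing leaves $\bot$ with ground trees. The trees over $\Sigma$ are denoted by $B_\Sigma$, or just $B$.

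**Definition 3.2.** A λ-monoid is *continuous* if its sets are directed-complete posets, its operations are continuous, and there is a closed ground element $\bot$ such that $\lambda\vec y.\bot$ is least in every $A_\tau(\Gamma)$.

**Proposition 3.3.** *$B$ is a continuous λ-monoid. For every continuous λ-monoid $A$ there is a unique continuous homomorphism $\pi\colon B\to A$ preserving $\bot$.*

*Proof.* Finite trees are the long normal forms over $\Sigma+\{\bot\}$, so they form a λ-monoid. We check that its operations are monotone.

Let $t\le t'$ be finite. Replace each leaf $\bot$ of $t$ by $q\,\vec y$, where $q$ is a new constant and $\vec y$ lists the variables in scope. Then $t$ is recovered by instantiating each $q$ with $\lambda\vec y.\bot$, and $t'$ by some other instantiation. Perform the operation with the constants $q$ in place, and normalize. The first instantiation now replaces the outermost ground subterms $q\,\vec N$ by $\bot$, and the second replaces them by some trees. So the two results are again related by $\le$.

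The poset of all trees is the ideal completion of the finite ones. Hence the operations extend continuously, and their laws persist. Evaluation of finite trees in $A$ is a monotone homomorphism, and $\pi$ is its unique continuous extension. ∎

**Notation 3.4.** Every scheme $e$ has the least solution
$$e^\dagger=\bigsqcup_n\Phi^n(\bot)$$
in $B$. We denote by $R$ the collection of *definable* trees, those of the form $M[e^\dagger]$ with $e$ finite. Any finitely many of them can be defined over one scheme, by taking a disjoint union. Hence $R$ is a sub-λ-monoid of $B$.

**Proposition 3.5.** *$B$ is completely iterative, and $R$ is iterative and separated.*

*Proof.* In $B$, applying a head $h$ to trees $t_i$ yields the tree with root $h$ and subtrees $t_i$. Applying a tree to variables renames its variables. Both facts are clear for finite trees and follow for all trees by continuity. Thus (2.1) prescribes the root of $x$ and describes its subtrees as renamings of unknowns. This determines exactly one solution, level by level.

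Being contained in $B$, the monoid $R$ is separated. Given a finite flat system in $R$, write its parameters as $M_j[e^\dagger]$ for one finite $e$. Add the unknowns and their equations to $e$, with $M_j$ in place of the parameters. The least solution of the enlarged scheme extends $e^\dagger$, and so it solves the system in $R$. ∎

**Example 3.6.** The untyped terms of [1] fit in as follows. Take terminals
$$\mathsf{app}\colon o\to o\to o,\qquad \mathsf{lam}\colon(o\to o)\to o,$$
and one terminal with $n$ ground arguments for each $n$-ary operation symbol. Translate application and abstraction by
$$(t\,@\,u)^*=\mathsf{app}\,t^*u^*,\qquad(\lambda x.t)^*=\mathsf{lam}(\lambda x.t^*),$$
and keep variables and operation symbols. This identifies the finite and infinite untyped terms in context $\Gamma$, modulo α, with the $\bot$-free ground trees in the context $\Gamma$ of ground variables. It preserves substitution.

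## 4. The Initial Iterative λ-Monoid

The aim of this section is to prove the universal properties of $B$ and $R$. The main point is that separation forces all divergent computations to have the value $\bot_A$.

**Notation 4.1.** Let $e$ be a scheme. For use in Section 5 we allow, in this paragraph, some nonterminals to have no equation.

A *step* takes a ground term with long normal form $p\,\vec N$ to $e_p\vec N$. Steps preserve the value of a term under every solution. The *run* of a ground term is the maximal sequence of steps from it. There are three cases:

- it *halts*, at a term whose head is a terminal or a variable;
- it is *stuck at $p$*, at a term whose head $p$ has no equation;
- it *diverges*, that is, it is infinite.

The *expansion* of a term $N$ is a Böhm tree whose nodes carry ground terms. The root binds fresh variables $\vec y$ and carries $N\vec y$. If the run of the term at a node halts at $h\,N_1\cdots N_k$, the node is labelled $h$, and its $i$-th child binds fresh $\vec w_i$ and carries $N_i\vec w_i$. Otherwise the node is a leaf $\bot$.

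**Lemma 4.2.** *Let $A$ be iterative and separated, and let $z\colon o\to o$. If $u_0,u_1,\ldots\in A_o(\Gamma,z)$ satisfy $u_n=z\,u_{n+1}$, then $u_0[I/z]=\bot_A$.*

*Proof.* Let $\vec y$ list $\Gamma$. The flat system $x_n\,z\,\vec y=z\,(x_{n+1}\,z\,\vec y)$ is solved by $x_n=\lambda z\vec y.u_n$, and also by $x_n=\lambda z\vec y.Y_oz$. Hence $u_0=Y_oz$. ∎

**Definition 4.3.** A solution $a$ of $e$ in an iterative λ-monoid $A$ is *strict* if $M[a]=\bot_A$ for every divergent ground term $M$.

The *clocked scheme* $\hat e$ has a nonterminal $\hat p\colon(o\to o)\to\tau$ for each $p\colon\tau$. Its equations are
$$\hat p\,z\,\vec y=z\,(\widehat{e_p}\,\vec y),$$
where $\widehat M$ is obtained from $M$ by replacing every nonterminal $q$ with $\hat q\,z$.

**Lemma 4.4.** *Let $A$ be iterative and separated, and let $b$ solve $\hat e$ in $A$. Then $a_p=b_{\hat p}\,I$ is a strict solution of $e$.*

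*Proof.* Substituting $I$ for $z$ in the equations of $\hat e$ shows that $a$ solves $e$. If $M_0,M_1,\dots$ is a divergent run, then
$$\widehat{M_n}[b]=z\,\big(\widehat{M_{n+1}}[b]\big).$$
By Lemma 4.2 we get $M_0[a]=\widehat{M_0}[b][I/z]=\bot_A$. ∎

**Corollary 4.5.** *The solution $e^\dagger$ is strict, and $N[e^\dagger]$ is the expansion of $N$ for every term $N$.*

*Proof.* In $B$ the element $Y_\tau$ is the least fixed-point operator, since the latter satisfies its equation. So $\bot_B=\bigsqcup_n I^n\bot=\bot$.

By induction, applying the $n$-th approximant of $\hat e^\dagger$ to $I$ gives the $n$-th approximant of $e^\dagger$. Thus $e^\dagger$ is the solution that Lemma 4.4 obtains from $\hat e^\dagger$, and it is strict. A divergent term therefore has the value $\bot$. A term halting at $h\,N_1\cdots N_k$ has the value $h\,N_1[e^\dagger]\cdots N_k[e^\dagger]$. The claim follows level by level. ∎

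**Lemma 4.6.** *Let $A$ be iterative and separated, and let $a,a'$ be strict solutions in $A$ of schemes $e,e'$. For closed terms $N,N'$,*
$$N[e^\dagger]=N'[e'^\dagger]\quad\text{implies}\quad N[a]=N'[a'].$$

*Proof.* Form a flat system with an unknown $x_{N,N'}$ for every pair of closed terms satisfying the premise. Choose $\vec y$ so that $N\vec y$ is ground. By Corollary 4.5 there are two cases.

If $N\vec y$ and $N'\vec y$ both diverge, take the equation $x_{N,N'}=\lambda\vec y.\bot_A$.

Otherwise they halt at $h\,N_1\cdots N_k$ and $h\,N'_1\cdots N'_k$, with the same $h$ and with $N_i[e^\dagger]=N_i'[e'^\dagger]$. Take the equation
$$x_{N,N'}\,\vec y=h\,(x_1\vec y)\cdots(x_k\vec y),$$
where $x_i$ is the unknown of the pair $\lambda\vec y.N_i,\ \lambda\vec y.N'_i$.

Both $x_{N,N'}=N[a]$ and $x_{N,N'}=N'[a']$ solve this system. Since $A$ is separated, they agree. ∎

**Theorem 4.7.** *For every signature $\Sigma$,*

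1. *$B$ is the initial completely iterative λ-monoid, and*
2. *$R$ is the initial separated iterative λ-monoid.*

*Proof.* Both belong to the stated classes by Proposition 3.5.

(a) We first provide enough strict solutions.

If $A$ is iterative and separated, every finite scheme $e$ has a strict solution $a^e$ in $A$. Indeed, $\hat e$ is finite, so Lemmas 2.6 and 4.4 apply.

If $A$ is completely iterative, consider the single scheme $e$ with a nonterminal $p_t$ for every closed tree $t$. For $t=\lambda\vec y.\bot$ its equation is $p_t=p_t$. For $t=\lambda\vec y.h\,t_1\cdots t_k$ it is
$$p_t\,\vec y=h\,(p_{\lambda\vec y.t_1}\vec y)\cdots(p_{\lambda\vec y.t_k}\vec y).$$
Corollary 4.5 gives $p_t[e^\dagger]=t$. The scheme $\hat e$ becomes a flat system if we name the argument of the leading $z$ in each equation of the second kind by a new unknown. So $\hat e$ has a solution in $A$, and Lemma 4.4 gives a strict solution $a^e$.

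In both cases, any finitely many closed elements of the proposed initial monoid have the form $M_i[e^\dagger]$ for one of the schemes $e$ just considered.

(b) Existence. On closed elements put
$$\varphi(M[e^\dagger])=M[a^e].$$
This is well defined by Lemma 4.6. Let $P$ be a closed term with constants standing for trees $t_i=M_i[e^\dagger]$. Substituting the $M_i$ into $P$ gives
$$\varphi(P[\vec t\,])=P[\vec M][a^e]=P[\varphi\vec t\,].$$
By Remark 2.3, $\varphi$ is a homomorphism.

(c) Uniqueness. A homomorphism $\psi$ takes $\bot$ to $\bot_A$. Hence it takes the strict solution $e^\dagger$ to a strict solution. Lemma 4.6 now gives
$$\psi(M[e^\dagger])=M[\psi e^\dagger]=M[a^e].\qquad∎$$

For rational terms, [1, Corollary 4.19] needs no separation. With β-conversion it is indispensable. To see this we use the following theorem of M. Xiao and Y. Sun [17, Theorem 1.1]: equality of the ground trees generated by two finite schemes, over one nullary and one binary terminal, is $\Pi^0_1$-complete. No other result of this paper depends on it.

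**Proposition 4.8.** *For finite $\Sigma$, the monoid $R$ is not initial among all iterative λ-monoids.*

*Proof.* Iterative λ-monoids, with their elements $Y_\tau$, are the models of a recursive set of many-sorted first-order axioms. So the equations between closed terms over $\Sigma$ and the $Y_\tau$ that hold in all of them are recursively enumerable. If $R$ were initial, these would be exactly the equations holding in $R$.

Given a scheme as in [17], turn its two terminals into additional arguments. The elimination in Lemma 2.6, carried out with least fixed points, yields the least solution. We thus compute a closed term over the $Y_\tau$ denoting the generated tree, abstracted over the two terminals. Equality of generated trees would then be recursively enumerable, contradicting $\Pi_1^0$-completeness. ∎

## 5. Higher-Order Recursion Schemes

We now determine which schemes have a unique solution.

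**Assumption 5.1.** From now on $\Sigma$ is nonempty, and $c\notin\Sigma$ is a new ground constant. We fix a scheme $e$ with nonterminals $X$ and write $s=e^\dagger$.

**Notation 5.2.** By a *node* we mean a node of one of the trees $s_p$, regarded as the expansion of $p$. The nodes labelled $\bot$ are called *holes*. A node $v$ carries a ground term $M_v$. We write $\vec y_v$ for the list of variables bound on the path to $v$, those bound at $v$ included.

The *node scheme* $\bar e$ has a nonterminal $x_v$ for every node $v$. If $v$ has label $h$ and children $v_1,\dots,v_k$, its equation is
$$x_v\,\vec y_v=h\,(x_{v_1}\vec y_v)\cdots(x_{v_k}\vec y_v).\tag{5.1}$$
Holes have no equation. We identify $p\in X$ with the nonterminal of the root of $s_p$. A term over $\Sigma+X$ can then be run with $\bar e$ as well as with $e$.

For a set $U$ of holes, $s^U$ is the valuation in $B_{\Sigma+c}$ obtained from $s$ by writing $c$ into the holes in $U$.

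**Lemma 5.3.** *Let $N$ be a term over $\Sigma+X$. The tree $N[s^U]$ is obtained from the $\bar e$-expansion of $N$ by writing $c$ at those leaves whose run is stuck at a hole in $U$.*

*Proof.* Complete $\bar e$ by the equations $x_w\vec y_w=c$ for $w\in U$, and $x_w=x_w$ for the other holes. In the completed scheme the expansion of $p$ is $s^U_p$. By Corollary 4.5, the expansion of $N$ is therefore $N[s^U]$.

The runs of the completed scheme are those of $\bar e$, except that a run stuck at $w$ goes on. It halts at $c$ if $w\in U$, and diverges otherwise. ∎

Taking $N=e_p$ and $U=\emptyset$, we see that the $\bar e$-expansion of $e_p$ is $e_p[s]=s_p$. Thus each hole $w$ of $s_p$ is also a leaf of this expansion, and the $\bar e$-run at that leaf is stuck or divergent.

**Definition 5.4.** The *dependency map* $d$ is the partial map on holes with $d(w)=w'$ if this run is stuck at $w'$. It is undefined at $w$ if the run diverges. The scheme is *well-founded* if there is no infinite sequence
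$$w,\ d(w),\ d^2(w),\ \dots$$
In particular, cycles are excluded.

Lemma 5.3 applied to the terms $e_p$ now reads
$$\Phi(s^U)=s^{\,d^{-1}U}.\tag{5.2}$$
Let $U_0$ be the set of all holes, and put
$$U_{n+1}=d^{-1}U_n,\qquad U_\infty=\bigcap_nU_n .$$
The sets $U_n$ decrease, and $e$ is well-founded iff $U_\infty=\emptyset$. Since preimages preserve intersections, $d^{-1}U_\infty=U_\infty$. By (5.2), $s^{U_\infty}$ is a solution of $e$.

**Example 5.5.** The first scheme of Example 1.1 has one hole, the root of $s_q$. The $\bar e$-run of $YI$ descends forever through the nodes of $s_Y=\lambda f.f(f(\cdots))$. So $d$ is nowhere defined, and the scheme is well-founded.

If we add the equation $r=g\,q\,r$, with $g$ a binary terminal, the scheme stays well-founded. It now has dependency chains of every finite length.

For the second scheme $s_F=\lambda f.f\bot$, and its only hole $w$ satisfies $d(w)=w$.

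**Lemma 5.6.** *Let $a$ be any solution of $e$ in a separated iterative λ-monoid $A$. If the $\bar e$-run of a ground term $N$ over $\Sigma+X$ diverges, then $N[a]=\bot_A$.*

*Proof.* Put $a_v=\lambda\vec y_v.M_v[a]$. Since steps preserve values, these elements satisfy the equations (5.1). At the roots they agree with $a$.

By induction on types define terms with a fresh free variable $z$:
$$\theta_\tau=\lambda x\,y_1\dots y_m.\ z\,\big(x\,(\theta y_1)\cdots(\theta y_m)\big).$$
By induction and η, $\theta_\tau[I/z]$ is the identity. Put $b_v=\theta\,a_v$.

Let $v$ be labelled by a variable $y$ from $\vec y=\vec y_v$, and write $\theta\vec y$ for the list of all $\theta y_i$. For each child $v_j$ we have
$$\theta\,(a_{v_j}\,\theta\vec y)=\lambda\vec w.\,z\,(a_{v_j}\,\theta\vec y\,\theta\vec w)=b_{v_j}\vec y .$$
Consequently
$$
\begin{aligned}
b_v\,\vec y&=z\,(a_v\,\theta\vec y)\\
&=z\,\big((\theta y)\,(a_{v_1}\theta\vec y)\cdots(a_{v_k}\theta\vec y)\big)\\
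&=z\,\big(z\,(y\,(b_{v_1}\vec y)\cdots(b_{v_k}\vec y))\big).
\end{aligned}
$$

A divergent run $N=N_0,N_1,\dots$ uses only the equations of such nodes, since a step at a node labelled by a terminal makes the run halt. Hence $N_n[b]=z(z(N_{n+1}[b]))$ for all $n$. Lemma 4.2 gives $N[a]=N[b][I/z]=\bot_A$. ∎

**Theorem 5.7.** *For every recursion scheme $e$, finite or not, the following are equivalent:*

1. *$e$ is well-founded;*
2. *$e$ has at most one solution in every separated iterative λ-monoid;*
3. *$e$ has exactly one solution in every completely iterative λ-monoid;*
4. *$e$ has exactly one solution in $B$.*

*Proof.* (1) ⇒ (2). By Lemma 4.6 it suffices to prove that every solution $a$ is strict. Let $M$ be a ground term whose $e$-run diverges. Then $M[s]=\bot$, so by Lemma 5.3 the $\bar e$-run of $M$ does not halt. If it diverges, Lemma 5.6 gives $M[a]=\bot_A$.

Otherwise it is stuck at a hole $w$. As $U_\infty=\emptyset$, there is $n$ with $w\notin U_n$. Let $M^{(n)}$ be the result of substituting $e_p$ for all nonterminals $p$ simultaneously, $n$ times over. By (5.2) and Lemma 5.3,
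$$M^{(n)}[s^{U_0}]=M[\Phi^n(s^{U_0})]=M[s^{U_n}]=\bot .$$
Since $U_0$ contains every hole, Lemma 5.3 shows that the $\bar e$-run of $M^{(n)}$ neither halts nor is stuck. So it diverges, and Lemma 5.6 gives
$$M[a]=M^{(n)}[a]=\bot_A .$$

(2) ⇒ (3). The homomorphism of Theorem 4.7 takes $s$ to a solution.

(3) ⇒ (4). This follows from Proposition 3.5.

(4) ⇒ (1). Choose a terminal $h$, and let $c_0$ be the closed ground tree obtained by applying $h$ to least arguments. Then $c_0\ne\bot$. Proposition 3.3 gives a homomorphism
$$\kappa\colon B_{\Sigma+c}\to B_\Sigma\tag{5.3}$$
which replaces the leaves $c$ by $c_0$. It takes $s^{U_\infty}$ to a solution in $B$. If $U_\infty\neq\emptyset$, this solution differs from $s$. ∎

Call a scheme *guarded* if, for each $p$, the head of the ground term $e_p\vec y$ is a terminal or a variable of type $o$. No condition is put on the arguments of that head.

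**Corollary 5.8.** *A guarded scheme of any order has a unique solution in every completely iterative λ-monoid. Its solution in $B$ is $\bot$-free.*

*Proof.* A step from $p\,\vec N$ either produces a terminal head or leads to a ground argument $N_i$, which has a shorter long normal form. So no run diverges, and there are no holes. ∎

**Remark 5.9.** Write a guarded scheme of [1] as a system $p_i=f_i$ in a context $\vec x$, as in [1, Remark 5.2]. Example 3.6 translates it into the guarded scheme
$$p_i\,\vec x=f_i^*[\,p_j\vec x/p_j\,]_j .$$
The nodes of its expansions carry only subterms of the finitely many right-hand sides, so its unique solution is rational. This recovers [1, Theorem 5.7].

Corollary 5.8 gives more even for untyped terms, because nonterminals may be nested and applied to bound variables. For instance,
$$p\,x=\mathsf{lam}\big(\lambda y.\,\mathsf{app}\;x\;(p\,(\mathsf{app}\,x\,y))\big)$$
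has a unique solution. It is not rational, since its subterms have unboundedly many free variables.

## 6. Interpreted Solutions

In this section we relate the solutions in $B$ to those in domains. We then use a two-element domain to decide uniqueness.

**Theorem 6.1.** *In every continuous λ-monoid, the least solution of a scheme $e$ is the image of $e^\dagger$ under the homomorphism $\pi$ of Proposition 3.3.*

*Proof.* The map $\pi$ preserves least elements, commutes with $\Phi$, and preserves the join of the approximants $\Phi^n(\bot)$. ∎

**Example 6.2.** Let $D=D_o$ be a directed-complete poset with least element, and let $D_{\sigma\to\tau}$ consist of the continuous maps. Choose a value for each terminal. The continuous maps from $\prod_{x:\sigma\in\Gamma}D_\sigma$ to $D_\tau$ then form a continuous λ-monoid.

For a Scott model $D$ as in [1, Assumption 6.1], interpret $\mathsf{lam}$ by $\mathsf{fold}$ and $\mathsf{app}$ by $\mathsf{unfold}$. Theorem 6.1 then says that the least interpreted solution of [1, Theorem 6.8] is the value of the uninterpreted one.

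From now on $D_o=\{0<1\}$, so every $D_\tau$ is finite. We also write $0$ and $1$ for the constant functions of each type.

A term is *applicative* if it is built from variables and constants by application alone. A scheme is applicative if its equations are $p\,\vec y=r_p$ with $r_p$ ground and applicative. In that case runs of applicative terms stay applicative, and all the terms $M_v$ are applicative.

Let $e$ be finite and applicative, and fix $\varepsilon\in\{0,1\}$. Let $g$ be a solution of $e$ in $D$ when all terminals of $\Sigma$ are interpreted by $\varepsilon$. For an applicative term $M$, let $|M|$ be its value under $g$, with all variables also interpreted by $\varepsilon$. Steps preserve $|M|$, and so every halting term has $|M|=\varepsilon$. Put
$$U(g)=\{\,w\text{ a hole}\ :\ |M_w|\ne\varepsilon\,\}.$$

**Lemma 6.3.** *From $e$, $\varepsilon$ and $g$ one can compute a finite scheme over $\Sigma+c$, and terms over it, that define the trees $s^{U(g)}_p$.*

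*Proof.* We keep one copy of each function for every tuple of values of its arguments.

For $\tau=\tau_1\to\dots\to\tau_k\to o$, let $\tau^\bullet$ be a list of copies of the type $\tau_1^\bullet\to\dots\to\tau_k^\bullet\to o$, indexed by $\vec\delta\in D_{\tau_1}\times\dots\times D_{\tau_k}$. A list in argument position stands for consecutive arguments. Thus $o^\bullet$ is the one-element list $o$.

Bold letters denote lists of terms of types $\tau^\bullet$. By induction on $\tau$ define
$$
\begin{aligned}
\mathrm{in}(N)_{\vec\delta}&=\lambda\mathbf y_1\dots\mathbf y_k.\ N\ \mathrm{out}(\mathbf y_1)\cdots\mathrm{out}(\mathbf y_k),\\
\mathrm{out}(\mathbf u)&=\lambda w_1\dots w_k.\ \mathbf u_{\varepsilon,\dots,\varepsilon}\ \mathrm{in}(w_1)\cdots\mathrm{in}(w_k).
\end{aligned}
$$
Translate each applicative term $M\colon\tau$ into such a list $M^\bullet$. For a nonterminal, $p^\bullet$ is a list of new nonterminals $p_{\vec\delta}$. For a terminal or variable, $h^\bullet=\mathrm{in}(h)$. Finally,
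$$(MN)^\bullet_{\vec\delta}=M^\bullet_{|N|,\vec\delta}\ N^\bullet .$$
The new equations are
$$p_{\vec\delta}\ \mathbf y_1\cdots\mathbf y_k=\begin{cases}c&\text{if }g_p\,\vec\delta\ne\varepsilon,\\ r_p^\bullet&\text{otherwise.}\end{cases}$$
In forming $r_p^\bullet$ here, the formal parameter $y_i$ is given the value $\delta_i$ and the translation $\mathbf y_i$.

Let $M=p\,\vec N$ be ground, with next term $M'=r_p[\vec N/\vec y]$. Then $M^\bullet=p_{|N_1|,\dots,|N_k|}\,N_1^\bullet\cdots N_k^\bullet$. If $|M|\neq\varepsilon$, this steps to $c$. If $|M|=\varepsilon$, it steps to $M'^\bullet$, by induction on $r_p$. Moreover, for a terminal or variable $h$ and fresh $\vec w$, the definitions give the ground equations
$$(h\,\vec N)^\bullet=h\ \mathrm{out}(N_1^\bullet)\cdots\mathrm{out}(N_k^\bullet),\qquad \mathrm{out}(N^\bullet)\,\vec w=(N\vec w)^\bullet .$$

By induction on depth, the expansion of $\mathrm{out}(p^\bullet)$ therefore carries $M_v^\bullet$ at each node $v$ of $s_p$. There are three cases.

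- If $M_v$ halts, then $|M_v|=\varepsilon$, and $M_v^\bullet$ halts with the same head and the corresponding children.
- If $M_v$ diverges and $|M_v|=\varepsilon$, then $M_v^\bullet$ diverges.
- If $|M_v|\ne\varepsilon$, then $v$ is a hole and $M_v^\bullet$ halts at $c$.

This expansion is $s_p^{U(g)}$, and Corollary 4.5 applies. ∎

**Theorem 6.4.** *It is decidable whether a finite scheme is well-founded. If it is, it has exactly one solution in every separated iterative λ-monoid. If it is not, it has at least two solutions in $R$.*

*Proof.* The second statement follows from Lemma 2.6 and Theorem 5.7. We prove the other two.

(a) We may assume that $e$ is applicative. Indeed, working from the inside out, replace each abstraction $\lambda\vec w.r$ in argument position, with $r$ ground and free variables $\vec v$, by $q\,\vec v$. Add the equation $q\,\vec v\,\vec w=r$. The new nonterminals are explicitly defined from the old ones, so the solutions correspond bijectively in every λ-monoid. By Theorem 5.7 well-foundedness is unaffected.

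(b) Take $\varepsilon=1$, and let $g$ be the least solution in $D$, computed by iteration. For every hole $w$ we have $M_w[s]=\bot$, so $|M_w|=0$ by Theorem 6.1. Thus $U(g)=U_0$, and Lemma 6.3 gives a finite scheme defining $s^{U_0}$.

(c) Now take $\varepsilon=0$. Interpret the terminals of $\Sigma$ by $0$ and $c$ by $1$, and let $\pi$ be the resulting homomorphism on $B_{\Sigma+c}$. When its free variables are given the value $0$, a ground tree evaluates to $1$ iff it is $c$.

Put $g^n=\pi(s^{U_n})$. By (b) and Theorem 6.1 we can compute $g^0$. By (5.2) we have $g^{n+1}=\Phi(g^n)$. The sequence decreases in a finite poset, because the $U_n$ decrease. So it reaches a fixed point $g$ of $\Phi$, which we can compute.

From here on $|M|$ refers to this $g$. For a ground applicative term $M$ over $\Sigma+X$, Lemma 5.3 gives
$$
\begin{aligned}
|M|=1&\iff M[s^{U_n}]=c\ \text{ for all }n\\
&\iff\text{the }\bar e\text{-run of }M\text{ is stuck at a hole in }U_\infty\\
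&\iff M[s^{U_\infty}]=c .
\end{aligned}\tag{6.1}
$$
Since $s^{U_\infty}$ is a solution, $M_v[s^{U_\infty}]$ is its ground subtree at $v$, by induction on the depth of $v$. Hence a hole $w$ has $|M_w|=1$ iff $w\in U_\infty$. That is,
$$U(g)=U_\infty.\tag{6.2}$$

(d) By (6.1) and (6.2), $U_\infty\ne\emptyset$ iff some ground applicative term has value $1$.

Let $\mathcal T$ be the finite set of subexpressions of the types of the nonterminals. A term headed by a terminal or a variable has value $0$. A term headed by a nonterminal has arguments with types in $\mathcal T$. So the values of applicative terms with types in $\mathcal T$ form the least set that contains all $g_p$, contains the constants $0$ of these types, and is closed under application. Compute this finite set, and test whether it contains $1\in D_o$. This decides well-foundedness.

(e) By (6.2) and Lemma 6.3, the solution $s^{U_\infty}$ is definable over $\Sigma+c$. Turn $c$ into a nonterminal with equation $c=h\,\Omega_1\cdots\Omega_k$, where the $\Omega_i$ are new nonterminals with equations $\Omega_i=\Omega_i$. This defines the image of $s^{U_\infty}$ under the homomorphism (5.3). That image is a solution in $R$, and it differs from $s$ when $U_\infty\neq\emptyset$. ∎

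## 7. Conclusions

We have extended the solution theorem of [1] to simply typed schemes of all orders with βη-conversion, and have replaced its guardedness hypothesis by an exact condition. For a finite scheme, uniqueness of the solution is one and the same decidable property in Böhm trees, in definable trees, and in the class of all completely iterative λ-monoids.

The initiality theorems of [1] have counterparts here, although these are statements about a different category and do not formally imply them. In the completely iterative case the analogy is exact. In the finitary case separation must be added, by Proposition 4.8.

Untyped terms are covered modulo α, through Example 3.6, but not modulo β. Our proofs insert the clock $z$ at ground type, where it receives no further arguments. In the untyped calculus a term $z\,M$ can be applied to more arguments, and this blocks the computation. We have not determined the initial completely iterative model of the untyped λβ-calculus. The exact complexity of deciding well-foundedness at each order also remains open.
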